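# On Learning Polytrees in Less Than $2^n$ Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A polytree is a Bayesian network whose underlying undirected graph has no cycle. In Polytree Learning, we are given scores for the possible parent sets of $n$ variables and look for a polytree of maximum total score. Grüttemeier, Komusiewicz, and Morawietz solved this problem in $3^n\cdot|I|^{O(1)}$ time and exponential space. We give a randomized algorithm that needs polynomial space and, up to polynomial factors, $2^{n-\Omega(n/\log\delta)}\cdot mW$ time. Here $m$ is the number of scored parent sets, $\delta$ is the largest number of potential parent sets of one variable, and $W$ is the largest score. No bound on the in-degree is needed. The time drops to $2^{o(n)}\cdot W$ if parent sets have size $o(\log n)$ or if $m\le n^{1+o(1)}$. Finally, we show that, when polynomial dependence on $W$ is allowed, the best possible base of the exponential is the same for Polytree Learning and for Set Cover.

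## 1 Introduction

A Bayesian network describes a joint distribution by a directed acyclic graph on its variables. In score-based structure learning, every variable has a score for each of its possible parent sets, and the task is to find a graph of maximum total score. Since inference in general networks is hard, one often restricts the shape of the graph. Polytrees are a classical choice: they allow several parents per variable and still admit efficient inference [17]. Finding an optimal polytree is NP-hard, however [7]. We study how fast it can be done in terms of the number $n$ of variables.

**Related Work.** Grüttemeier, Komusiewicz, and Morawietz [10] gave the first single-exponential algorithm, with running time $3^n\cdot|I|^{O(1)}$. Harviainen, Sommer, and Sorge [11] lowered the base to $2+\varepsilon$ for constant in-degree. Both algorithms use exponential space.

For covering problems, Koivisto [13] and Björklund [2] obtained bases below 2 when the sets have bounded size. Following the refutations of the Exponential Time Hypothesis [1, 16], Set Cover was shown to be solvable in subexponential time for sets of bounded size [5, 12], and even of size $o(\log n)$ [5]. For unrestricted sets no base below 2 is known. Such a base would refute the Log-Set Cover Conjecture of Krauthgamer and Trabelsi [14], which remains open [5].

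**Our Results.** Our main result is an algorithm for arbitrary in-degree with running time $2^{n-\Omega(n/\log\delta)}\cdot mW$ and polynomial space (Theorem 3.6). For polynomially bounded scores, this gives $2^{n-\Omega(\sqrt n)}\cdot|I|^{O(1)}$ time on all instances and $2^{n-\Omega(n/\log n)}$ time on instances of polynomial size. A second algorithm runs in $2^nW$ time, up to polynomial factors, however many parent sets are listed (Theorem 3.3). For small scores this is optimal when all parent sets are listed.

Next, we show that for every $\varepsilon>0$ there is an $\eta>0$ such that $2^{\varepsilon n}W$ time suffices whenever $m\le n^{1+\eta}$ or all parent sets have size at most $\eta\log n$ (Theorem 4.1).

One would like a base below 2 on all instances. We do not achieve this, but we prove that it is possible exactly if it is possible for Set Cover, and the same holds for every other base (Theorem 5.1).

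The algorithms of Sections 3 and 4 are randomized, and their running times depend on $W$ rather than $\log W$. The bound of Theorem 3.6 stays below $2^n$ for scores with up to $\Theta(n/\log\delta)$ bits. For longer scores we get below $2^n$ only with an exponentially small relative error (Corollary 3.7).

## 2 Preliminaries

**Notation.** Logarithms are binary and $h$ is the binary entropy function. For $\beta\le 1/2$, an $n$-element set has at most $2^{h(\beta)n}$ subsets of size at most $\beta n$. We write $z^U:=\prod_{u\in U}z_u$, and $[z^U]G$ is the coefficient of $z^U$ in $G$. The notation $O^*$ hides factors polynomial in $n$ and $\log W$. The randomized algorithms of Sections 3 and 4 never accept a no-instance and accept a yes-instance with probability at least $1/2$.

**Problem Definition.** A directed acyclic graph is a *polytree* if its underlying undirected graph is a forest. For an arc set $A$, let $P^A_v$ be the set of parents of $v$.

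> **Polytree Learning**
> **Input:** A set $N$ of $n$ vertices, functions $f_v:2^{N\setminus\{v\}}\to\mathbb N_0$ for $v\in N$, and an integer $t$.
> **Question:** Is there a polytree $(N,A)$ with $\sum_{v\in N} f_v(P_v^A)\ge t$?

As in [10], we have $f_v(\emptyset)=0$, only nonzero scores are listed, and $|I|$ denotes the size of the instance $I$.

**Solution Structure and Input Representation.** A *candidate* is a pair $e=(v,P)$ with $f_v(P)>0$. Its *head* is $v$ and its score is $f(e):=f_v(P)$. Let $m\ge1$ be the number of candidates, $W$ the largest score, and $p$ the largest size of such a set $P$. Let $\delta$ be the largest number of candidates with a common head, plus one for the empty parent set. Thus $2\le\delta\le m+1$. A parent set of score zero can be replaced by $\emptyset$, so it suffices to select candidates.

We work with a slightly more general model. A *hyperforest instance* has a set $V$ of at most $n$ vertices and at most $m$ candidates. Each candidate $e$ has a score $f(e)\in\{1,\dots,W\}$, one of $n$ colors, and a set $H_e\subseteq V$ with $|H_e|\ge2$.

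For a set $X$ of candidates, form a multigraph $G_X$ on $V$ by placing a spanning tree on $H_e$ for each $e\in X$. Over $\mathbb F_2$, the edge vectors of any spanning tree on $H_e$ form a basis of the same subspace. Hence neither the components nor the acyclicity of $G_X$ depend on the chosen trees. We call $X$ *feasible* if its colors are distinct and $G_X$ is a forest. Let $f(X)$ be its total score and $g(X):=\sum_{e\in X}(|H_e|-1)$. Feasible sets satisfy $g(X)<|V|$.

Giving $(v,P)$ the color $v$ and the set $P\cup\{v\}$ turns Polytree Learning into the question of whether some feasible set has score at least $t$.

To *contract* a feasible set $L$, merge each component of $G_L$ into one vertex. Then delete every candidate that shares a color with $L$ or has two vertices in one component. The new instance has $|V|-g(L)$ vertices, and its feasible sets are exactly the sets $X$ disjoint from $L$ for which $X\cup L$ was feasible.

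## 3 Parameterization by the Number of Vertices

We first encode all feasible sets in one coefficient of a product of polynomials. We then compute this coefficient with fewer than $2^n$ terms.

### 3.1 A Generating Polynomial

Let $\mathbb K$ be a field of characteristic 2 with $4n^2W\le|\mathbb K|<8n^2W$. For $H\subseteq V$, put $b_H:=\sum_{a\in H}z^{H\setminus\{a\}}$. With further indeterminates $w_e$, $\rho_v$, and $y$, define

$$\Phi(y):=[z^V]\ \prod_{v\in V}(1+\rho_vz_v)\prod_{\text{colors }i}\Big(1+\sum_{e\text{ of color }i}w_e\,y^{f(e)}\,b_{H_e}\Big).$$

We refer to the at most $2n$ bracketed polynomials as the *factors*. The following identity is in the spirit of the matrix-tree theorem and of determinantal sieving [9].

**Lemma 3.1.** *We have*
$$\Phi(y)=\sum_{X\text{ feasible}}y^{f(X)}\prod_{e\in X}w_e\prod_{C}\sum_{v\in C}\rho_v,$$
*where $C$ ranges over the components of $G_X$.*

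*Proof.* We may compute modulo all squares $z_v^2$. In characteristic 2, the quotient is the exterior algebra. Thus a product of linear forms is nonzero exactly if the forms are linearly independent, and a product of $|V|$ forms equals their determinant times $z^V$. For every $a\in H$, we have $b_H=\prod_{u\in H\setminus\{a\}}(z_u+z_a)$ in this algebra.

A term of the expanded product selects a set $T\subseteq V$ and a set $X$ of candidates with distinct colors. Its $z$-part is the product of the forms $z_v$ for $v\in T$ and $z_u+z_a$ for the edges $\{u,a\}$ of $G_X$, where we use stars as spanning trees. The coefficient of $z^V$ is 1 if these forms are a basis, and 0 otherwise.

Add a new vertex to $G_X$ and join it to $T$. The forms are the edge vectors of this graph without the new coordinate, so they are a basis exactly if the graph is a spanning tree. This means that $G_X$ is a forest and $T$ contains one vertex of each component. Summing over $T$ gives the claim. ∎

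**Lemma 3.2.** *Suppose that $\Phi$ can be evaluated in time $\tau\ge m$ for given values of $w,\rho,y$ in $\mathbb K$. Then the existence of a feasible set of score at least $t$ can be decided in $O^*(\tau W)$ time, with one-sided error at most $1/4$ and polynomial additional space.*

*Proof.* We may assume $0\le t\le nW$. Let $\Phi_{\ge t}$ be the sum of the coefficients of $y^j$ in $\Phi$ over all $j\ge t$. Distinct sets $X$ give distinct monomials in $w$. By Lemma 3.1, $\Phi_{\ge t}$ is therefore a nonzero polynomial in $w$ and $\rho$ exactly if the desired set exists. Its degree is at most $n$. By the Schwartz–Zippel lemma, a nonzero $\Phi_{\ge t}$ vanishes at a random point with probability at most $1/4$.

The sum $\sum_{y\in\mathbb K^*}y^i$ equals 1 for $i=0$ and equals 0 for $0<|i|<|\mathbb K|-1$. Since $\Phi$ has degree at most $nW$ in $y$,
$$\Phi_{\ge t}=\sum_{y\in\mathbb K^*}\Phi(y)\sum_{j=t}^{nW}y^{-j}.$$
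The inner sum is geometric, and the outer sum can be accumulated term by term. This way of saving space is due to Lokshtanov and Nederlof [15]. ∎

We extract coefficients by inclusion–exclusion. For a polynomial $G$ over $\mathbb K$ in the variables $z_u$, $u\in U$,
$$[z^U]G=[\xi^{|U|}]\sum_{x\in\{0,1\}^U}G(\xi x).\tag{1}$$
Indeed, a monomial that misses a variable is counted an even number of times, and $z^U$ is the only monomial of degree $|U|$ that misses none.

**Theorem 3.3.** *Polytree Learning can be solved in $O^*(2^nW)$ time.*

*Proof.* Fix $w$, $\rho$, and $y$. Each factor is multilinear in $z$, and all coefficients can be listed in $O^*(2^n)$ time since $m\le n2^n$. The fast zeta transform [3] over $\mathbb K[\xi]$ evaluates a factor at all points $\xi x$ in $O^*(2^n)$ time. Now apply (1) and Lemma 3.2. ∎

### 3.2 A Polynomial-Space Algorithm Below $2^n$

The next lemma replaces part of the sum in (1) by a determinant. This idea, together with a random choice of that part, was used by Björklund [2] for exact covers. Here we have to compute $\Phi$ exactly, so that the cancellations behind Lemma 3.1 are preserved.

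**Lemma 3.4.** *If $S\subseteq V$ satisfies $|H_e\cap S|\le1$ for all candidates $e$, then $\Phi$ can be evaluated in $O^*(2^{|V|-|S|}m)$ time and polynomial space.*

*Proof.* The $j$th factor has the form $a_j+\sum_{v\in S}a_{j,v}z_v$, where $a_j$ and $a_{j,v}$ are polynomials in the variables outside $S$. Let $M:=(a_{j,v})$, and let $M_J$ be its submatrix with row set $J$. Permanents equal determinants in characteristic 2, so the coefficient of $z^S$ in the product of the factors is
$$\Sigma=\sum_{|J|=|S|}\det(M_J)\prod_{j\notin J}a_j .$$
We apply (1) to $\Sigma$ with $U=V\setminus S$. The degree of $\Sigma$ is at most $2n^2$. By interpolation in $\xi$, it suffices to evaluate $\Sigma$ at $(2n^2+1)\,2^{|U|}$ points over $\mathbb K$.

At one point, all $a_j$ and $a_{j,v}$ are computed in $O^*(m)$ time. Let $D$ be the diagonal matrix with entries $a_j^2$. Since squaring is additive,
$$\Sigma^2=\sum_{|J|=|S|}\det(M_J)^2\prod_{j\notin J}a_j^2=\det\begin{pmatrix}D&M\\ M^{\mathsf T}&0\end{pmatrix}.$$
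For invertible $D$, the last determinant is $\det(D)\det(M^{\mathsf T}D^{-1}M)$, and the second equality is the Cauchy–Binet formula. Being a polynomial identity, it holds for all $D$. We obtain $\Sigma$ by raising the determinant to the power $|\mathbb K|/2$. ∎

**Lemma 3.5.** *Consider a hyperforest instance with $n'$ vertices in which $|H_e|\le k+1$ for all $e$, where $k\ge1$. The existence of a feasible set of score at least $t$ can be decided in $O^*(2^{n'-n'/(220k)}\,mW)$ time and polynomial space.*

*Proof.* Let $s:=\lfloor n'/(128k)\rfloor$. We perform $\lceil4(4/3)^s\rceil$ rounds. In each round, we draw $s$ vertices independently and uniformly, and we skip the round if two of them coincide. Otherwise, let $S$ be the set drawn. We delete all candidates with $|H_e\cap S|\ge2$ and apply Lemmas 3.2 and 3.4.

*Correctness.* Deleting candidates creates no feasible sets, so a no-instance is never accepted. Let $X$ be a feasible set of score at least $t$. Call two vertices adjacent if they lie in a common set $H_e$ with $e\in X$. The resulting graph has at most $\frac{k+1}{2}g(X)\le kn'$ edges. Hence at most $n'/8$ of its vertices have degree at least $16k$.

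Call a draw *good* if the vertex has degree less than $16k$ and is neither equal nor adjacent to an earlier draw. If all earlier draws are good, the next one is good with probability at least
$$1-\frac18-\frac{16ks}{n'}\ge\frac34 .$$
If all $s$ draws are good, no member of $X$ is deleted. Each round therefore accepts with probability at least $(3/4)^{s+1}$, and some round accepts with probability at least $1-e^{-3}$.

*Running time.* The total time is $O^*((4/3)^s\,2^{n'-s}\,mW)=O^*(2^{n'}(2/3)^s\,mW)$. The bound follows since $\log(3/2)/128>1/220$. ∎

It remains to handle large parent sets. We enumerate them, and each one pays for its enumeration by the number of vertices that its contraction removes.

**Theorem 3.6.** *There is a constant $c>0$ such that Polytree Learning can be solved in $O^*(2^{\,n-cn/\log\delta}\,mW)$ time and polynomial space.*

*Proof.* Let $k:=\lceil4\log\delta\rceil+32$, and call a candidate $(v,P)$ *large* if $|P|>k$. We enumerate all feasible sets $L$ of large candidates by depth-first search. Feasibility is closed under taking subsets, so this takes $O^*(m)$ time per set. For each $L$, we delete the other large candidates, contract $L$, and apply Lemma 3.5 with threshold $t-f(L)$. We accept if some call accepts.

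*Correctness.* A set found in a contracted instance extends to a solution by adding $L$. Conversely, if $X$ is a solution, then the call in which $L$ consists of the large candidates of $X$ accepts with probability at least $1/2$.

*Running time.* Up to a factor $O^*(mW)$, the time is
$$\sum_L2^{(n-g(L))(1-1/(220k))}\ \le\ 2^{\,n-n/(220k)}\sum_L2^{-g(L)/2}.$$
Each set $L$ contains at most one candidate per head, and each of its candidates adds more than $k$ to $g(L)$. Consequently,
$$\sum_L2^{-g(L)/2}\le\big(1+\delta2^{-k/2}\big)^n\le2^{\,1.5\,n\delta2^{-k/2}} .$$
By the choice of $k$, we have $\delta2^{-k/2}\le2^{-8}\,2^{-k/4}$. Moreover, $k2^{-k/4}<1/14$ because $k\ge36$. The last exponent is thus at most $n/(440k)$, and the total time is $O^*(2^{\,n-n/(440k)}\,mW)$. Finally, $k\le37\log\delta$. ∎

**Corollary 3.7.**

a) *Polytree Learning can be solved in $O^*(2^{\,n-\Omega(\sqrt n)}\,m^2W)$ time and polynomial space.*

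b) *For arbitrary scores and $0<\varepsilon<1$, a polytree with at least $1-\varepsilon$ times the optimal score can be found with high probability in $O^*(2^{\,n-cn/\log\delta}\,m\cdot\varepsilon^{-1}\log^{O(1)}(2/\varepsilon))$ time and polynomial space.*

*Proof.* Part a) follows from $cn/\log\delta+\log\delta\ge2\sqrt{cn}$ and $\delta\le m+1$.

For b), replace each score $f(e)$ by $\lfloor nf(e)/(\varepsilon W)\rfloor$. The new scores are at most $n/\varepsilon$. Rounding loses at most $\varepsilon W$ in total, and the optimum is at least $W$ since a single candidate is feasible.

We amplify the success probability by repetition and find the new optimum by binary search. Then, for each head in turn, we repeatedly discard a half of its candidates whose removal preserves the optimum. Such a half exists as long as two candidates remain, and we also discard the last one if possible. After polynomially many calls, the remaining candidates form an optimal set for the rounded scores. ∎

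## 4 Few Candidates and Small Parent Sets

In this section we show that a much larger saving is possible on a wide range of instances.

**Theorem 4.1.** *For every $\varepsilon>0$ there is an $\eta>0$ such that Polytree Learning can be solved in $O^*(2^{\varepsilon n}W)$ time on all instances with $m\le n^{1+\eta}$ or $p\le\eta\log n$.*

The first case places no bound on the in-degree. Throughout this section we assume that $n$ is large, since Theorem 3.3 handles all smaller instances.

### 4.1 A Subexponential Algorithm

We evaluate $\Phi$ by the interpolation method of [16], which Chen, Mao, and Zhang [5] applied to Set Cover, also in characteristic 2. We give a complete proof of the version that we need. Its rank estimate follows the argument of Dvir and Edelman [8].

For polynomials $G_1,G_2,\dots$ in variables $z_u$, an *incidence* is a pair $(j,u)$ such that $z_u$ occurs in $G_j$.

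**Lemma 4.2.** *For every $\varepsilon>0$ there is an $\eta\in(0,1/8]$ with the following property. Let $G_1,G_2,\dots$ be multilinear polynomials over $\mathbb K$ in the variables $z_u$, $u\in U$, where $|U|\le n$, and with $n^{O(1)}$ monomials in total. Suppose that each $G_j$ contains at most $n^{1/4}$ variables and that there are at most $n^{1+\eta}$ incidences. Then $[z^U]\prod_jG_j$ can be computed in $O^*(2^{\varepsilon n})$ time.*

*Proof.* Choose $r=2^\alpha\ge\max(2,8/\varepsilon)$ and $\theta\in(0,1/4)$ with $r\,h(2\theta)+2\theta\le\varepsilon/2$. Set
$$\eta:=\frac{\theta^2}{64\alpha},\qquad Q:=\Big\lfloor\frac{\log n}{16\alpha}\Big\rfloor,\qquad R:=\lceil\theta Q\rceil,\qquad\Gamma:=(\mathbb F_2^\alpha)^Q .$$
Then $|\Gamma|\le n^{1/16}$.

Give every incidence its own variable, and let $G^*$ be the homogeneous part of degree $|U|$ of the resulting product. Define a matrix $B$ by $(Bx)_{j,u}=x_u$. By (1), we have to compute $\sum_{x\in\{0,1\}^U}G^*(Bx)$.

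*Labels.* Call $u$ *heavy* if it has more than $n^{1/4}$ incidences. Call an incidence *light* if its variable is not heavy. We give every $u$ and every $j$ a label $\pi(u),\pi(j)\in\Gamma$, with $i$th coordinates $\pi_i(u),\pi_i(j)$, such that:

1. For each $i\le Q$ and $\lambda\in\mathbb F_2^\alpha$, at most $2n/r$ variables have $\pi_i(u)=\lambda$.
2. Each pair of labels belongs to at most $2n^{1+\eta}/|\Gamma|^2$ light incidences.

For uniformly random labels, each of these counts has mean at most half its bound. The variance is at most $n$ in (1.). It is at most $2n^{5/4+\eta}$ in (2.), because a light incidence shares an endpoint with at most $2n^{1/4}$ light incidences. By Chebyshev's inequality, some bound fails with probability $O(n^{-3/8})$. This argument uses only 4-wise independence, so suitable labels can be found deterministically in polynomial time.

*Deforming $B$.* Fix distinct $\sigma_0,\sigma_1,\dots,\sigma_Q\in\mathbb K$. We construct a matrix $A(\sigma)$, whose entries are polynomials of degree at most $R$, such that:

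- (i) For $1\le i\le Q$, the entry of $A(\sigma_i)$ in row $(j,u)$ and column $u'$ is zero unless $\pi_i(j)=\pi_i(u')$.
- (ii) The matrix $E:=B-A(\sigma_0)$ has entries in $\mathbb F_2$ and rank $\mu=o(n)$.

A *bundle* is a set of light incidences $(j,u)$ with a common value $v=\pi(j)+\pi(u)$ and pairwise distinct labels $\pi(u)$. By (2.), the light incidences can be partitioned into at most $2n^{1+\eta}/|\Gamma|$ bundles.

Fix a bundle. Let $\bar x\in\mathbb K^\Gamma$ have entry $x_u$ at position $\pi(u)$ for each incidence $(j,u)$ of the bundle, and zero elsewhere. Let $T_v$ be translation by $v$ on $\mathbb K^\Gamma$. Then $(Bx)_{j,u}=(T_v\bar x)_{\pi(j)}$.

Let $v^{(i)}$ agree with $v$ in coordinate $i$ and be zero elsewhere, and put $X_i:=1+T_{v^{(i)}}$. These operators commute, $X_i^2=0$, and $T_v=\prod_i(1+X_i)$. Define
$$A_v(\sigma):=\sum_{K\subseteq\{1,\dots,Q\},\ |K|\le R}\ \prod_{i\in K}\frac{\sigma-\sigma_i}{\sigma_0-\sigma_i}\,X_i,\qquad (A(\sigma)x)_{j,u}:=(A_v(\sigma)\bar x)_{\pi(j)} .$$
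The rows of $A(\sigma)$ for the remaining incidences are zero. At $\sigma=\sigma_i$ the operator $X_i$ does not occur, and the other operators preserve coordinate $i$. This gives (i).

For (ii), write $X_K:=\prod_{i\in K}X_i$. Then $T_v-A_v(\sigma_0)=\sum_{|K|>R}X_K$, which is a matrix over $\mathbb F_2$ and is zero for $v=0$. Suppose that $v$ has $Q'\ge1$ nonzero coordinates. The space $\mathbb F_2^\Gamma$ is a direct sum of copies of the algebra generated by the $Q'$ nonzero operators $X_i$, one for each coset of the subgroup generated by the $v^{(i)}$. Each copy has a basis consisting of the $2^{Q'}$ products $X_K$.

Our operator raises $|K|$ by more than $R$. Its image is therefore contained in the span of the images of the $X_K$ with $|K|<(Q'-R)/2$, together with the $X_K$ with $|K|>(Q'+R)/2$. By Hoeffding's inequality, its rank is at most $2e^{-R^2/(2Q)}|\Gamma|$. Each heavy variable adds at most one to the rank of $E$. Altogether,
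$$\mu\le n^{3/4+\eta}+4n^{1+\eta}e^{-\theta^2Q/2}=o(n).$$

*Interpolation.* The polynomial
$$\Psi(\sigma):=\sum_{x\in\{0,1\}^U}G^*\big(A(\sigma)x+Ex\big)$$
has degree at most $Rn$, and $\Psi(\sigma_0)$ is the value we want. Let $q:=\lfloor Rn/Q\rfloor\le2\theta n$. Since $Q(q+1)>Rn$, the Chinese remainder theorem recovers $\Psi$ from its residues modulo $(\sigma-\sigma_i)^{q+1}$ for $i=1,\dots,Q$.

Fix $i$ and compute modulo $(\sigma-\sigma_i)^{q+1}$. Partition $U$ into the $r$ sets $U_\lambda:=\{u:\pi_i(u)=\lambda\}$. Let $x_\lambda$ be the restriction of $x$ to $U_\lambda$, extended by zeros. Factor $E=E'E''$ over $\mathbb F_2$, where $E''$ has $\mu$ rows.

For $b\in\mathbb F_2^\mu$, let $\Pi_\lambda(x,b)$ be the product of the $G_j$ with $\pi_i(j)=\lambda$, evaluated at $\xi\cdot(A(\sigma)x+E'b)$. Then
$$\Psi=[\xi^{|U|}]\sum_x\prod_\lambda\Pi_\lambda(x,E''x).$$
For fixed $b$, property (i) shows that every variable outside $U_\lambda$ enters $\Pi_\lambda$ with a factor $\sigma-\sigma_i$. Hence, for 0/1-vectors $x$,
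$$\Pi_\lambda(x,b)=\sum_{Y\subseteq U\setminus U_\lambda,\ |Y|\le q}\psi_{\lambda,Y}(x_\lambda,b)\,x^Y .$$
Each value $\psi_{\lambda,Y}(x_\lambda,b)$ is obtained from at most $2^q$ evaluations of $\Pi_\lambda$ by Möbius inversion. Grouping the vectors $x$ by the values $b_\lambda=E''x_\lambda$ gives
$$\Psi=[\xi^{|U|}]\sum_{(b_\lambda)}\ \sum_{(Y_\lambda)}\ \prod_\lambda\ \sum_{x_\lambda:\,E''x_\lambda=b_\lambda}\psi_{\lambda,Y_\lambda}(x_\lambda,b)\,x_\lambda^{\,Y\cap U_\lambda},$$
where now $b=\sum_\lambda b_\lambda$ and $Y=\bigcup_\lambda Y_\lambda$.

*Running time.* We evaluate this formula directly. Up to polynomial factors, this takes
$$2^{r\mu}\cdot2^{r\,h(2\theta)n}\cdot2^{2n/r}\cdot2^{2\theta n}\le2^{3\varepsilon n/4+o(n)}$$
time. ∎

### 4.2 Reducing the Number of Candidates

We reduce instances with small parent sets to instances with few candidates by adapting the sparsification of [5, 12]. As in the treatment of Hamiltonicity in [12], linear independence decides which partial solutions are kept. We use the following elementary lemma.

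**Lemma 4.3** (Chen, Mao, and Zhang [5, Lemma 3.4]). *Let $\mathcal H$ be an $\ell$-uniform hypergraph on $m$ vertices with $e$ edges, where $0<e\le\binom b\ell$ for an integer $b\ge\ell$. In $e\cdot m^{O(1)}$ time one can compute at most $e$ vertex sets, each of size at most $b$, with the following property. Every set of at least $\ell$ vertices all of whose $\ell$-subsets are edges is contained in one of them.*

**Lemma 4.4.** *For all $\varepsilon,\eta'>0$ there is an $\eta>0$ such that the following holds if $p\le\eta\log n$. In $O^*(2^{\varepsilon n})$ time, one can compute a collection of sets of at most $n^{1+\eta'}$ candidates each, one of which contains a feasible set of maximum score.*

*Proof.* Note that $m\le n^{p+1}=2^{o(n)}$. Give the $i$th candidate $e$ the *weight* $2^{m+1}f(e)+2^i$. Then all sets of candidates have distinct weights, and the heaviest feasible set $X^*$ has maximum score.

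Take a further variable $z'_v$ for each head $v$, and compute over $\mathbb F_2$ modulo the squares of all $2n$ variables. For a set $Y$ of candidates, let
$$\phi(Y):=\prod_{e=(v,P)\in Y}z'_v\,b_{H_e}.$$
As in Lemma 3.1, $\phi(Y)\ne0$ exactly if $Y$ is feasible. Call $Y$ *canonical* if $\phi(Y)$ is not in the span of the elements $\phi(Y')$ with $Y'$ heavier than $Y$ and $|Y'|=|Y|$. The set $X^*$ is canonical, since all heavier sets have $\phi(Y')=0$.

Every subset $Y_0$ of a canonical set $Y$ is canonical. Otherwise, multiply a linear dependence for $\phi(Y_0)$ by $\phi(Y\setminus Y_0)$. Terms that repeat a candidate vanish, and the remaining terms express $\phi(Y)$ by heavier sets of the same size.

Choose $\beta\in(0,1)$ with $8h(\beta/2)\le\varepsilon$. Put $\ell:=\lfloor\beta n/(p+1)\rfloor$ and $d:=2^{2h(\beta/2)n}$. For $i\le\ell$, the canonical sets of size $i$ give linearly independent polynomials of degree at most $\beta n$. Hence there are at most $d$ of them.

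We compute these sets for $i=1,\dots,\ell$ in turn. We extend each canonical set of size $i-1$ by one candidate in all ways, sort by decreasing weight, and greedily keep the linearly independent ones. The extensions include all canonical sets of size $i$, and for any other set $Y$, the element $\phi(Y)$ is spanned by heavier canonical sets. So exactly the canonical sets are kept. The time is $O^*(d^3m^{O(1)})\le O^*(2^{\varepsilon n})$.

We output all canonical sets of size less than $\ell$. If there are canonical sets of size $\ell$, we also apply Lemma 4.3 to them with $b:=\ell\lceil d^{1/\ell}\rceil$, which satisfies $\binom b\ell\ge d$. Since all subsets of $X^*$ are canonical, some output set contains $X^*$. Finally, $b\le n\,2^{O_\beta(p+1)}\le n^{1+\eta'}$ if $\eta$ is small enough. ∎

*Proof of Theorem 4.1.* Let $\eta_0$ be given by Lemma 4.2 for $\varepsilon/3$, and suppose first that $m\le n^{1+\eta_0/2}$. Call a candidate $(v,P)$ *exceptional* if $|P|>\log^2n$ or if $v$ is the head of more than $n^{1/5}$ candidates. A feasible set contains at most
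$$n/\log^2n+n^{4/5+\eta_0/2}$$
exceptional candidates. Hence there are $2^{o(n)}$ feasible sets $L$ of exceptional candidates.

For each $L$, we delete the other exceptional candidates and contract $L$. Every factor now contains at most $n^{1/5}(\log^2n+1)\le n^{1/4}$ variables, and there are at most $m(\log^2n+1)+n\le n^{1+\eta_0}$ incidences. Lemmas 4.2 and 3.2, applied with threshold $t-f(L)$, give a total time of $O^*(2^{\varepsilon n/2}W)$.

If instead $p\le\eta\log n$, we apply Lemma 4.4 with $\varepsilon/2$ and $\eta'=\eta_0/2$, and we run the above algorithm on each output set. ∎

## 5 Equivalence with Set Cover

In Set Cover, we are given a universe $U$ of $n$ elements, a family of subsets, and an integer $\kappa$. The question is whether at most $\kappa$ of the subsets cover $U$. In the next theorem, algorithms may have bounded two-sided error, and the degrees of the polynomials may depend on $\varepsilon$.

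**Theorem 5.1.** *For every $a\ge1$, the following are equivalent.*

a) *For every $\varepsilon>0$, Set Cover can be solved in $(a+\varepsilon)^n\,|I|^{O(1)}$ time.*

b) *For every $\varepsilon>0$, Polytree Learning can be solved in $(a+\varepsilon)^n\,(|I|W)^{O(1)}$ time.*

*Proof.* In each direction, we fix the assumed algorithm for $\varepsilon/2$ and then choose a small constant $\beta>0$. The reduction makes polynomially many calls on instances with $n+O(1)$ elements and size $2^{h(2\beta)n}|I|^{O(1)}$. For small $\beta$, the overhead $2^{O(h(2\beta))n}$ is absorbed by the remaining $\varepsilon/2$. Errors are reduced by repetition. Grouping parts of a solution into larger sets is a standard device [6, 14].

$(\Rightarrow)$ Consider a solution $A$ that uses only candidates and empty parent sets. Root the trees of its underlying forest. Repeatedly mark a lowest vertex whose subtree has more than $\beta n$ vertices, and cut off that subtree. This gives a set $Z$ of at most $1/\beta$ marked vertices whose removal leaves components of at most $\beta n$ vertices.

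Each component has a set of neighbors in $Z$. Placing spanning trees on these sets and adding the arcs of $A$ inside $Z$ gives a forest. In particular, at most $|Z|$ components have two or more neighbors, and each of them forms a *group* of its own. We merge the other components, among those with equal neighbor sets, into groups of at most $2\beta n$ vertices. This can be done with $K\le4/\beta$ groups $C_1,\dots,C_K$ in total. Let $Z_i\subseteq Z$ be the neighbor set of $C_i$.

We try all choices of the following data:

- the set $Z$ and the parent sets $P_z$ for $z\in Z$;
- the number $K$ and the sets $Z_i$;
- the sizes $n_i=|C_i|\le2\beta n$ and the total scores $t_i$ of the groups.

There are $(|I|W)^{O(1/\beta)}$ choices. We keep those for which $\sum_in_i=n-|Z|$ and $\sum_it_i+\sum_zf_z(P_z)\ge t$, and for which spanning trees on the $Z_i$ together with the chosen arcs inside $Z$ form a forest.

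Let $\mathcal C_i$ be the family of all $C\subseteq N\setminus Z$ of size $n_i$ such that:

1. $P_z\cap C=\emptyset$ for all $z\in Z\setminus Z_i$.
2. Some polytree on $C\cup Z_i$ gives each $z\in Z_i$ the parent set $P_z\cap C$ and gives the vertices of $C$ a total score of at least $t_i$.

To test the second condition, assign the score $nW+1$ to each prescribed nonempty parent set and zero to all other parent sets of vertices in $Z_i$. Then apply the algorithm of [10] to these at most $2\beta n+1/\beta$ vertices.

We claim that the instance has a solution exactly if, for some choice, $N\setminus Z$ can be partitioned into sets $C_i\in\mathcal C_i$. The construction above shows one direction. For the other, take the union of the $K$ polytrees and the chosen arcs inside $Z$. Each $z\in Z$ receives exactly the parent set $P_z$, so the score is at least $t$. The sets $C_i$ are disjoint, so spanning trees on the sets $C_i\cup Z_i$ together with the arcs inside $Z$ still form a forest. This holds for any choice of these trees, in particular for trees extending the $K$ polytrees. Hence the union is a polytree.

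Finally, such a partition exists exactly if the universe $(N\setminus Z)\cup\{1,\dots,K\}$ can be covered by $K$ of the sets $C\cup\{i\}$ with $C\in\mathcal C_i$. Such a cover takes one set for each $i$, and the sizes force these sets to be disjoint.

$(\Leftarrow)$ We may assume that every element lies in some set and that $\kappa\le n$. Take a cover with at most $\kappa$ sets and assign each element to one set that contains it. Fewer than $1/\beta$ sets receive more than $\beta n$ elements, and we try all choices for them. Let $U'$ consist of the elements that they do not cover, and let $\kappa'\ge0$ be the remaining budget. The other sets of the cover can be arranged in $K:=\lceil1/\beta\rceil+1$ groups, each of which receives at most $2\beta n$ elements.

For each nonempty $P\subseteq U'$ with $|P|\le2\beta n$, compute by dynamic programming the least number $\operatorname{cov}(P)$ of sets covering $P$. As in the hardness proofs of [10], we use a common parent $v^*$ to enforce disjointness. The vertex set is $U'\cup\{v^*,v_1,\dots,v_K\}$, and
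$$f_{v_i}(P\cup\{v^*\}):=(n+1)|P|-\operatorname{cov}(P),\qquad t:=(n+1)|U'|-\kappa' .$$
All other scores are zero, and $W\le n(n+1)$.

A choice of parent sets is a polytree exactly if the chosen sets $P$ are pairwise disjoint. If these sets miss an element of $U'$, the score is at most $(n+1)(|U'|-1)<t$. If they partition $U'$, the score is at least $t$ exactly if their values $\operatorname{cov}(P)$ sum to at most $\kappa'$. Hence some constructed instance is a yes-instance exactly if the Set Cover instance is. ∎

Thus, replacing the saving $cn/\log\delta$ in Theorem 3.6 by $\Omega(n)$ would refute the Log-Set Cover Conjecture. Conversely, any base below 2 for Set Cover carries over to polytrees.

The first reduction can also be run without choosing the $t_i$. One stores the best score of each set $C$ and finds the best partition by dynamic programming over subsets, with the groups added one at a time. This takes $(2+\varepsilon)^n|I|^{O(1)}$ time for scores of any length, but does not go below $2^n$.

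## 6 Conclusion

For scores of moderate length, optimal polytrees of arbitrary in-degree can be found in polynomial space with an exponential factor smaller than $2^n$. Subexponential time suffices up to in-degree $o(\log n)$. Whether a base below 2 is possible on all instances remains open, and by Theorem 5.1 this is the same question as for Set Cover.

Two further questions are specific to our algorithms. Can the factor $W$ in Theorem 3.6 be replaced by $(\log W)^{O(1)}$? Long weights have recently been handled for the traveling salesperson problem [4], but that method works with several solutions at once, which costs more than the saving of Theorem 3.6. And can the same bounds be achieved deterministically?
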